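\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ZL}{\mathbb Z_L^d}
\newcommand{\cT}{\mathcal T}
\newcommand{\Gc}{\mathring G}
\newcommand{\tX}{\widetilde X}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\msc}{m_{\rm sc}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}

\title{A short proof of delocalization and the local law\\ for random band matrices in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a Gaussian Hermitian band matrix on $(\mathbb Z/L\mathbb Z)^d$ with band width $W\ge L^\varepsilon$. For $d\ge8$, Yang, Yau and Yin proved a sharp entrywise local law for $G(z)=(H-z)^{-1}$ when $\im z\gg W^2/L^2$, and deduced that most bulk eigenvectors are delocalized. We give a short, self-contained proof of both results. It works for $d\ge6$, loses only logarithms, and also gives the leading diffusive term of $\E|G_{xy}|^2$. The proof follows the single matrix $(|G_{xy}|^2)$ along a Brownian flow. It needs neither a self-energy expansion nor a hierarchy of resolvent loops.
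\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Random band matrices}

A random band matrix couples the sites of a $d$-dimensional torus that lie within distance about $W$ of each other. For $W$ comparable to the side length $L$ it is a mean-field model, and for bounded $W$ it resembles the Anderson model. When $d\ge3$, its bulk eigenvectors are expected to be extended as soon as $W$ is large.

Early results, such as \cite{EK,EKYY}, bounded the localization length from below by a fixed power of $W$. Yang, Yau and Yin \cite{YYY1,YYY2} reached $W\ge L^\varepsilon$ for $d\ge8$; see \cite{XYYY} for $d\ge7$. They expand a local average of $|G_{xy}|^2$ to arbitrarily high order and prove a cancellation for the self-energy at each order.

A second approach runs the resolvent along a matrix Brownian motion \cite{vSW,DY}. Yau and Yin \cite{YY} used it to treat $d=1$, by analyzing a hierarchy of traces of products of resolvents, called loops. The closest work to ours is that of Dubova, Yang, Yau and Yin \cite{DYYY}. They combine this hierarchy with diagrammatic expansions to treat block variance profiles in all dimensions $d\ge3$, and they obtain much more than we do, including quantum unique ergodicity and universality. Arguments that avoid long loops have since been found by Fan, Yang and Yin \cite{FYY} for one-dimensional power-law profiles, and by Lai and Yang \cite{LY} for $d=2$. The extension to $d\ge3$ is proposed in \cite{LY} as future work.

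Our aim is to prove the local law and the delocalization theorem of \cite{YYY1} as directly as possible. No result about random matrices is quoted in the proof. The probabilistic tools are It\^o's formula, Gaussian integration by parts and standard concentration inequalities.

\subsection{Delocalization and local law}

Let $\ZL=(\mathbb Z/L\mathbb Z)^d$ and $N=L^d$. Write $[x]\in[-L/2,L/2]^d$ for a representative of $x\in\ZL$, and put $|x|=\|[x]\|_\infty$.

\begin{assumption}\label{ass}
Fix $d\ge6$, $\mathfrak c>0$, and an even Schwartz function $\varphi\ge0$ on $\mathbb R^d$ with $\int\varphi=1$. Let $L^{\mathfrak c}\le W\le L^{1-\mathfrak c}$. The matrix $S=(s_{xy})$ is symmetric and
\[
s_{xy}=c_{W,L}\,W^{-d}\varphi([x-y]/W),
\]
where $c_{W,L}$ makes the row sums equal to $1$. The Hermitian matrix $H$ has centered Gaussian entries, independent up to symmetry, with $\E|H_{xy}|^2=s_{xy}$, and $\E H_{xy}^2=0$ for $x\ne y$.
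\end{assumption}

This is the model of \cite{YYY1}, where the profile is described through $\psi=\widehat\varphi$. The upper bound on $W$ is implied by the hypotheses of the theorems there.

Let $\lambda_\alpha$ and $u_\alpha$ be the eigenvalues and unit eigenvectors of $H$. Fix $\kappa,\gamma>0$ and $K_0>1$. The bulk eigenvectors localized on the scale $r$ are indexed by
\[
\mathcal B_r=\Big\{\alpha:\ |\lambda_\alpha|\le2-\kappa,\ \ \min_{x_0}\sum_x|u_\alpha(x)|^2e^{(|x-x_0|/r)^\gamma}\le K_0\Big\}.
\]

\begin{theorem}[Delocalization]\label{thm:deloc}
Under Assumption \ref{ass} there is a constant $C$ such that, for every $D>0$ and all large $L$, with probability at least $1-L^{-D}$,
\[
\frac{|\mathcal B_r|}{N}\le C(\log L)^4\frac{r^2}{L^2}\quad\text{for all }r\ge W,
\qquad\max_{\alpha:\,|\lambda_\alpha|\le2-\kappa}\|u_\alpha\|_\infty\le\frac{CW}{L}.
\]
\end{theorem}

Let $\msc(z)$ be the solution of $\msc+\msc^{-1}=-z$ in the upper half plane, and set
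\[
B(x)=W^{-2}(|x|+W)^{2-d},\qquad
\mathbf D=\{z:\ |\re z|\le2-\kappa,\ W^2/L^2\le\im z\le1\}.
\]

\begin{theorem}[Local law]\label{thm:local}
Under Assumption \ref{ass} there is a constant $C$ such that, for every $D>0$ and all large $L$, with probability at least $1-L^{-D}$,
\[
|G_{xy}(z)-\msc(z)\delta_{xy}|^2\le C(\log L)^4B(x-y)\qquad\text{for all }z\in\mathbf D,\ x,y\in\ZL.
\]
\end{theorem}

These statements contain Theorems 1.3 and 1.4 of \cite{YYY1}. Those theorems assume $d\ge8$ and $\im z\ge W^2/L^{2-\varepsilon}$, lose a factor $W^\tau$, and have an additional term $W^{-d/2}$ in the bound on $|\mathcal B_r|/N$.

\subsection{Quantum diffusion}

Let $\mathbb T=(2\pi/L)\mathbb Z^d\cap(-\pi,\pi]^d$. For a function $g$ on $\ZL$ and $p\in\mathbb T$ put $\widehat g(p)=\sum_xg(x)e^{\ii p\cdot x}$. We identify $g$ with the matrix $g_{xy}=g(x-y)$. The $T$-matrix of \cite{EKYY} is $T_{xy}=|\msc|^2\sum_as_{xa}|G_{ay}|^2$.

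\begin{theorem}[Quantum diffusion]\label{thm:diff}
Under Assumption \ref{ass} there is $c>0$ such that, uniformly in $z\in\mathbf D$, $x,y\in\ZL$ and $p\in\mathbb T$ with $|p|\le1/W$,
\begin{align*}
\E T_{xy}&=\Big(\frac{|\msc|^4S}{1-|\msc|^2S}\Big)_{xy}+O\big(W^{-c}B(x-y)\big),\\
\sum_xe^{\ii p\cdot x}\,\E|G_{x0}|^2&=\frac{\im\msc}{\im z+(1-\widehat S(p))\im\msc}+O\Big(\frac{W^{-c}}{\im z}\Big).
\end{align*}
\end{theorem}

To leading order $1-\widehat S(p)$ is a positive quadratic form in $Wp$. The second formula therefore exhibits the diffusion pole for $W^2|p|^2\ll W^c\im z$. Theorem 1.5 of \cite{YYY1} and its corollaries go further, expanding these expectations to every order in $W^{-d}$. We do not reprove that expansion.

\subsection{Ideas of the proof}

We use the flow of \cite{vSW,DY,YY}, with time $t\in[0,1)$ and $\eta=1-t$ comparable to $\im z$. Let $F_{xy}=|G_{xy}|^2$ and $\Theta=(1-tS)^{-1}$. The error $X=F-\Theta$ satisfies
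\[
\dd X=(S\Theta X+XS\Theta+XSX+Z)\,\dd t+\text{martingale}.
\]
We show that a local average of $X$ stays pointwise much smaller than the natural upper bound on $\Theta$. There are two obstacles, and what we believe to be new is the way they are handled.

\emph{The light-weight term $Z$.} It contains $Y=GwG$, where $w$ is a small random diagonal matrix. The triangle inequality loses the spatial decay of $Y_{xy}$. In \cite{DYYY} the decay is recovered by expanding high moments into graphs with many summation vertices. We expand only \emph{one} factor in $\E|Y_{xy}|^{2q}$, using the $GG$ identity of \cite{YYY1}, and stop as soon as a derivative falls on another factor. That derivative is controlled by $Y$ itself, so the moment inequality closes. The only graphs that occur consist of a path and some cycles, and one Hilbert--Schmidt estimate bounds them all.

\emph{The linear term.} Estimated by absolute values, $S\Theta X$ amplifies errors by a power of $\eta^{-1}$. But most of the mass of $S\Theta$ lies in a slowly varying kernel, so it suffices to bound the Fourier coefficients of the columns of $X$. Their means solve a scalar differential equation, which Ward's identity controls. This replaces the sum zero property of \cite{YYY1}. Their fluctuations are bounded by Gaussian concentration, a tool used in a related way for the Anderson model by Black, Drogin and Hern\'andez \cite{BDH}. The Lipschitz constant is governed by the triangle sum $\sum_{a,b}B(a)B(a-b)B(b)$, familiar from percolation \cite{AN}. This is the source of the restriction $d\ge6$.

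The other ingredients are known. The martingale estimate is a version of the loop-contraction argument of \cite{DYYY}. The passage from averages to single entries is the usual large deviation argument, as in \cite{EKYY}.

Section \ref{sec:flow} sets up the flow and states the central estimate, Theorem \ref{thm:flow}. Section \ref{sec:boot} reduces it to four lemmas, which are proved in Sections \ref{sec:lw}--\ref{sec:rest}. The main results follow in Section \ref{sec:main}. Appendix \ref{app} contains the deterministic estimates.

\section{The flow}\label{sec:flow}

Fix a constant $c_0>0$, a number $m$ with $|m|=1$ and $\im m\ge c_0$, and a time $t_1\ge0$ with $1-t_1\ge c_0W^2/L^2$. All estimates are uniform in $m$, in $t\le t_1$, and in the lattice points.

We write $a\lesssim b$ for $|a|\le Cb$. Juxtaposition of matrices is the matrix product, while inequalities and absolute values of matrices are entrywise. A statement holds \emph{w.h.p.\ on $\Omega$} if, for every $D$ and all large $L$, the probability that $\Omega$ occurs and the statement fails is at most $L^{-D}$. Put
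\[
\nu=\log L,\qquad K=W^\theta .
\]
The symbol $K^{O(1)}$ denotes a power of $K$ whose exponent depends only on $d$. Finitely many such powers occur, and we fix $\theta=\theta(d)>0$ so small that each of them is at most $W^{1/10}$.

\subsection{Deterministic kernels}

Let $\Pi$ be the uniform probability distribution on $\{|x|\le W/K^6\}$. Suppressing the index $t$, define
\begin{gather*}
\eta=1-t,\qquad\ell=W\eta^{-1/2},\qquad\cT(x)=B(x)(1+|x|/\ell)^{-10},\qquad U=I+\cT,\\
\Theta=(1-tS)^{-1},\qquad\Gamma=(1-tm^2S)^{-1},\qquad\omega(p)=\min(1,W^2|p|^2).
\end{gather*}
Note that $W\le\ell\lesssim L$, that $L^{-d-10}\lesssim\cT(x)\le\cT(0)=W^{-d}$, and that $\cT$ increases with $t$. Call a kernel $g$ \emph{$\rho$-local} if $g(x)\lesssim\rho^{-d}(1+|x|/\rho)^{-D}$ for every fixed $D$.

\begin{lemma}\label{lem:det}
\begin{enumerate}
\item[(i)] $1-\widehat S\asymp\omega$ and $1-t\widehat S\asymp\eta+\omega$.
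\item[(ii)] The kernels $S$, $\Gamma-I$ and $K^6(S-S\Pi^2)$ are $W$-local.
\item[(iii)] $S\Theta=\sum_\rho(\rho/W)^2g_\rho$, summed over $\rho\in\{W,2W,4W,\dots\}$ with $\rho\le\ell$, where $g_\rho$ is $\rho$-local and $N^{-1}\sum_{p\in\mathbb T}|\widehat g_\rho(p)|\lesssim\rho^{-d}$. Moreover $(S\Theta)(x)\lesssim\cT(x)(1+|x|/\ell)^{-1}$.
\item[(iv)] $\sum_x\cT(x)(1+|x|/\ell)^2\lesssim\eta^{-1}$ and $\cT\cT\lesssim\eta^{-1}\cT$. If $g$ is $\rho$-local and $W\le\rho\le\ell$, then $|g|\cT\lesssim\cT$.
\item[(v)] $\sum_{a,b}B(a)B(a-b)B(b)\lesssim\nu W^{-d}$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app}. We shall freely use the following consequences, in which $g$ is any $W$-local kernel:
\[
\Theta\lesssim U,\qquad|g|U\lesssim\cT,\qquad U|g|U\lesssim\eta^{-1}\cT,\qquad\Pi\cT\lesssim\cT,\qquad\Pi U\lesssim K^{6d}\cT.
\]

\subsection{The equation for $|G|^2$}

Let $H_t$ be the Hermitian Brownian motion with $H_0=0$ for which $H_t$ has the law of $\sqrt t\,H$. Set
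\[
z_t=-tm-\bar m,\qquad G=(H_t-z_t)^{-1},\qquad\Gc=G-m,\qquad F_{xy}=|G_{xy}|^2.
\]
Then $G=m$ at $t=0$, and $\im z_t=\eta\im m$. Ward's identity reads $G^*G=GG^*=\im G/(\eta\im m)$.

Let $w$ be the diagonal matrix with entries $w_a=\sum_bs_{ab}\Gc_{bb}$, and let $Y=GwG$. It\^o's formula gives $\dd G=-G\,\dd H\,G+Y\dd t$, and hence
\[
\dd F_{xy}=\big((FSF)_{xy}+Z_{xy}\big)\dd t-2\re\big(\overline{G_{xy}}(G\,\dd H\,G)_{xy}\big),\qquad Z_{xy}=2\re(\overline{G_{xy}}Y_{xy}).
\]
Put $X=F-\Theta$ and $\tX=\Pi X\Pi$. Since $\partial_t\Theta=\Theta S\Theta$ and convolutions commute,
\begin{equation}\label{eq:sde}
\dd\tX=(S\Theta\tX+\tX S\Theta+R)\,\dd t+\dd M,\qquad\tX_0=0,
\end{equation}
where, with $\Pi_x$ the diagonal matrix with entries $(\Pi_{xa})_a$,
\[
R=\Pi(XSX+Z)\Pi,\qquad\dd M_{xy}=-2\re\tr(\dd H\,G\Pi_yG^*\Pi_xG).
\]
Our two control parameters and the good event are
\[
\zeta_t=\max_{x,y}\frac{|\Gc_{xy}|}{K\sqrt{\cT_{xy}}},\qquad\xi_t=\max_{x,y}\frac{K|\tX_{xy}|}{\cT_{xy}},\qquad\Omega_t=\{\zeta_t\le1,\ \xi_t\le1\}.
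\]

\begin{theorem}\label{thm:flow}
W.h.p., the event $\Omega_t$ holds for all $t\le t_1$.
\end{theorem}

We record what follows from $\zeta_t\le2$. First,
\begin{equation}\label{eq:apriori}
\Gc_{xy}\lesssim KW^{-d/2},\qquad F+|X|\lesssim K^2U.
\end{equation}
Second, let $A$ be diagonal with entries $A_a\ge0$. Apply Ward's identity, and bound the operator norm of $A^{1/2}\Gc A^{1/2}$ by its Hilbert--Schmidt norm. This gives
\begin{equation}\label{eq:op}
\|GA^{1/2}\|^2+\|A^{1/2}G\|^2\lesssim\eta^{-1}\Big[\max_aA_a+K\Big(\sum_{a,b}A_aB_{ab}A_b\Big)^{1/2}\Big].
\end{equation}

\section{Proof of Theorem \ref{thm:flow}}\label{sec:boot}

\subsection{Main structure of the proof}

Each of the next four lemmas concerns one fixed time $t\le t_1$. The first three improve the bound on $\zeta_t$ and control the error terms in \eqref{eq:sde}.

\begin{lemma}[Resolvent entries]\label{lem:entry}
W.h.p.\ on $\Omega_t$, we have $|\Gc_{xy}|^2\lesssim\nu^4\cT_{xy}$ for all $x,y$.
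\end{lemma}

\begin{lemma}[Drift]\label{lem:drift}
W.h.p.\ on $\Omega_t$, we have $R\lesssim K^{-2}\eta^{-1}\cT$.
\end{lemma}

\begin{lemma}[Martingale]\label{lem:mart}
On $\Omega_t$, we have $\frac{\dd}{\dd t}\langle M_{xy}\rangle\lesssim W^{-5/2}\eta^{-1}(\cT_{xy})^2$.
\end{lemma}

On $\Omega_t$ the triangle inequality bounds the Fourier coefficients of a column of $\tX$ by $O(K^{-1}\eta^{-1})$. The fourth lemma gains almost a factor $K$. Put $\mu_t(p)=\sum_xe^{\ii p\cdot x}\E\tX_{x0}$.

\begin{lemma}[Fourier modes]\label{lem:fourier}
There is a constant $D_0$ with the following property. Suppose that $\P(\Omega_u^c)\le L^{-D_0}$ for every $u\le t$. Then $\mu_t(p)\lesssim\nu K^{-2}\eta^{-1}$ for all $p\in\mathbb T$, and w.h.p.\ on $\Omega_t$,
\[
\max_{p\in\mathbb T}\max_y\Big(\Big|\sum_xe^{\ii p\cdot x}\tX_{xy}\Big|+\Big|\sum_xe^{\ii p\cdot x}\tX_{yx}\Big|\Big)\lesssim\nu K^{-2}\eta^{-1}.
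\]
\end{lemma}

\subsection{Closing the estimates}

\noindent\textbf{Step 1: Stopping.} Let $\tau$ be the first time $t\le t_1$ at which $\max(\zeta_t,\xi_t)=1$, with $\tau=\infty$ if there is none. Both parameters are continuous and vanish at $t=0$, so $\Omega_t$ holds for $t\le\tau\wedge t_1$. Define the deterministic time
\[
t_*=\sup\{t\le t_1:\ \P(\tau<t)\le L^{-D_0}\}.
\]
By left continuity of $\P(\tau<t)$, Lemma \ref{lem:fourier} applies at every $t\le t_*$.

It suffices to prove that $\tau>t_*$ w.h.p. Indeed, this gives $\P(\tau\le t_*)<L^{-D_0}$. As $\P(\tau<t)\to\P(\tau\le t_*)$ when $t\downarrow t_*$, it follows that $t_*=t_1$.

Apply Lemmas \ref{lem:entry}, \ref{lem:drift} and \ref{lem:fourier} on a grid of times with mesh $L^{-C}$, where $C$ is large. The quantities they estimate are Lipschitz in $(t,H_t)$ with polynomially bounded constants, and the upper bounds are at least a fixed negative power of $L$. W.h.p.\ no entry of $H_t$ moves by more than $L^{-C/3}$ between grid points. Comparing each time with the preceding grid point, we find that w.h.p.\ the three conclusions hold for all $t\le\tau\wedge t_*$. We work on this event and at such times.

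\medskip\noindent\textbf{Step 2: The linear term for $|x-y|\le\nu\ell$.} Use the decomposition in Lemma \ref{lem:det}(iii). For $\rho\le\ell/\nu$ we use $|g_\rho\tX|\lesssim K^{-1}\cT$. For $\rho>\ell/\nu$, Fourier inversion and Lemma \ref{lem:fourier} give $(g_\rho\tX)_{xy}\lesssim\rho^{-d}\nu K^{-2}\eta^{-1}$. Since $W^{-2}\ell^{2-d}\lesssim\nu^{d+8}\cT_{xy}$ in the present range,
\[
(S\Theta\tX)_{xy}\lesssim\frac{\cT_{xy}}{K\nu^2\eta}+\frac{\nu^{d-1}W^{-2}\ell^{2-d}}{K^2\eta}\lesssim\frac{\cT_{xy}}{K\nu^2\eta}.
\]
The same bound holds for $(\tX S\Theta)_{xy}$.

\medskip\noindent\textbf{Step 3: The linear term for $|x-y|>\nu\ell$.} The kernel $S\Theta$ is nonnegative and has total mass $\eta^{-1}$. Split $(S\Theta\cT)_{xy}=\sum_a(S\Theta)(a)\cT(x-y-a)$ at $|a|=\sqrt\nu\,\ell$. For the smaller $a$ we have $\cT(x-y-a)\le(1+o(1))\cT_{xy}$. For the larger $a$ we have $(S\Theta)(a)\lesssim\nu^{-1/2}\cT(a)$, and we use $\cT\cT\lesssim\eta^{-1}\cT$. Therefore
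\[
|(S\Theta\tX+\tX S\Theta)_{xy}|\le(2+o(1))\frac{\cT_{xy}}{K\eta}.
\]
In this range $\cT$ grows faster than that, because
\[
\partial_t\cT_{xy}=\frac5\eta\,\frac{|x-y|}{\ell+|x-y|}\,\cT_{xy}=(5-o(1))\frac{\cT_{xy}}\eta.
\]
Combining Steps 2 and 3 with Lemma \ref{lem:drift}, we obtain the entrywise bound
\begin{equation}\label{eq:driftbound}
|S\Theta\tX+\tX S\Theta+R|\le\frac{\partial_t\cT}{2K}+\frac{C\,\cT}{K\nu^2\eta}.
\end{equation}

\medskip\noindent\textbf{Step 4: Integration.} We have $\int_0^{t_1}\dd t/\eta\lesssim\nu$, and $\cT$ increases with $t$. By Lemma \ref{lem:mart}, the quadratic variation of $M_{xy}$ up to time $t\wedge\tau$ is $O(\nu W^{-5/2}\cT_t(x-y)^2)$. A continuous martingale whose quadratic variation is at most $\sigma^2$ leaves $[-a,a]$ with probability at most $2e^{-a^2/2\sigma^2}$. Apply this up to each of the $O(\nu)$ times $t=1-2^{-j}\le t_1$ and $t=t_1$, between which $\cT$ changes by a bounded factor. W.h.p., then, $M_t\lesssim W^{-1}\cT_t$ for all $t\le\tau\wedge t_1$.

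Integrating \eqref{eq:sde} with \eqref{eq:driftbound} now gives, for $t\le\tau\wedge t_*$,
\[
\xi_t\le\tfrac12+O(\nu^{-1}+KW^{-1})<1.
\]
Lemma \ref{lem:entry} gives $\zeta_t\lesssim\nu^2/K$. Thus $\tau>t_*$ w.h.p., which proves Theorem \ref{thm:flow}.\qed

\section{The light-weight term}\label{sec:lw}

Fix $t$ and write $H=H_t$ and $\zeta=\zeta_t$. Let $\partial_{cb}=\partial/\partial H_{cb}$, a Wirtinger derivative when $b\ne c$. For a bounded Lipschitz function $\Phi$ of $H$,
\[
\E[H_{bc}\Phi]=ts_{bc}\,\E\,\partial_{cb}\Phi,\qquad\partial_{cb}G_{uv}=-G_{uc}G_{bv}.
\]
Put $|\nabla\Phi|^2=\sum_{b,c}s_{bc}|\partial_{cb}\Phi|^2$, and note that $|\nabla\overline\Phi|=|\nabla\Phi|$.

\subsection{Integration by parts}

\begin{lemma}\label{lem:ibp}
If $\Phi$ is bounded and Lipschitz and vanishes where $\zeta>2$, then
\[
\E[Y_{xy}\Phi]\lesssim K^{O(1)}W^{-d/2}\sqrt{U_{xy}}\ \E\big[|\Phi|+\eta^{-1/2}|\nabla\Phi|\big].
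\]
\end{lemma}

\begin{proof}
\emph{The identity.} The equation $(H-z_t)G=I$ says that $G_{by}=m\delta_{by}-tm^2G_{by}-m\sum_cH_{bc}G_{cy}$. Multiply by $G_{ub}\Xi$, where $\Xi$ is bounded, Lipschitz and does not depend on $b$, and integrate by parts. For $h_b=\E[G_{ub}G_{by}\Xi]$ we get
\[
h_b=m\delta_{by}\E[G_{uy}\Xi]+tm\sum_cs_{bc}\E\big[(\Gc_{cc}G_{ub}G_{by}+G_{bb}G_{uc}G_{cy})\Xi-G_{ub}G_{cy}\partial_{cb}\Xi\big].
\]
Write $G_{bb}=m+\Gc_{bb}$, move $tm^2(Sh)_b$ to the left, and apply $\Gamma$. The result is
\begin{multline}\label{eq:GG}
\E[G_{ue}G_{ey}\Xi]=m\Gamma_{ey}\E[G_{uy}\Xi]\\
+tm\sum_{b,c}\Gamma_{eb}s_{bc}\E\big[(\Gc_{cc}G_{ub}G_{by}+\Gc_{bb}G_{uc}G_{cy})\Xi-G_{ub}G_{cy}\partial_{cb}\Xi\big].
\end{multline}

\emph{A closed class of expressions.} Take $n\ge2$ summation vertices $a_1,\dots,a_n$. Draw a directed path from $x$ to $y$ through at least one of them, and cover the others by disjoint directed cycles. An edge from $a$ to $a'$ stands for $G_{aa'}$, except that a cycle of length one at $a$ stands for $\Gc_{aa}$. A \emph{diagram of order $n$} is a sum
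\[
\mathcal D=\sum_{a_1,\dots,a_n}k(a_1,\dots,a_n)\prod\text{edges}
\]
with a deterministic kernel satisfying, for every fixed $D$,
\begin{equation}\label{eq:kernel}
k(a_1,\dots,a_n)\lesssim W^{-d(n-1)}\big(1+\max_{i,j}|a_i-a_j|/W\big)^{-D}.
\end{equation}
For example, $Y_{xy}=\sum_{a,b}s_{ab}G_{xa}G_{ay}\Gc_{bb}$ has order $2$.

Let $e=a_n$ be the last summation vertex on the path, and let $u$ be its predecessor, which may be $x$. Let $\mathbf a=(a_1,\dots,a_{n-1})$, and let $P$ be the product of the edges not touching $e$. Define
\[
k'(\mathbf a,b)=\sum_ek(\mathbf a,e)\Gamma_{eb},\qquad v_b=\sum_{\mathbf a}k'(\mathbf a,b)\,G_{ub}P.
\]
By Lemma \ref{lem:det}(ii), $k'$ satisfies \eqref{eq:kernel}, and $k'(\mathbf a,b)s_{bc}$ satisfies it with $n+1$ in place of $n$. Apply \eqref{eq:GG} with $\Xi=P\Phi$. We claim that
\begin{equation}\label{eq:step}
\E[\mathcal D\Phi]=m\E[v_y\Phi]-tm\sum_{b,c}s_{bc}\E[v_bG_{cy}\partial_{cb}\Phi]+\sum_{\mathcal D'}\E[\mathcal D'\Phi],
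\end{equation}
where the last sum has $n+1$ terms, all diagrams of order $n+1$.

Indeed, the two terms of \eqref{eq:GG} containing $\Gc$ replace $e$ by a new vertex and add a cycle of length one. A derivative falling on an edge $a\to a'$ of $P$ replaces this edge and $u\to e\to y$ by $a\to c\to y$ and $u\to b\to a'$. Every summation vertex still has one incoming and one outgoing edge, so the new graph is again a path together with cycles. No new cycle of length one appears in this case.

\emph{The bound.} Put $\epsilon=K^{d+1}W^{-d/2}$. We show that, where $\zeta\le2$,
\begin{equation}\label{eq:v}
v_b\lesssim K^{O(1)}\epsilon^{n-1}\sqrt{U_{xb}},
\end{equation}
with the exponent of $K$ independent of $n$. Let $Q$ be the ball of radius $KW$ about $b$. The entries of $G$ are bounded, so by \eqref{eq:kernel} the terms with some $a_i\notin Q$ contribute less than any power of $L^{-1}$. In the other terms bound $k'$ by $CW^{-d(n-1)}$. The sum of absolute values then factors over the cycles and the path, which now ends at $b$.

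Let $\mathsf G=(|G_{aa'}|)_{a,a'\in Q}$. By \eqref{eq:apriori},
\[
\|\mathsf G\|_{\HS}\lesssim|Q|^{1/2}+|Q|KW^{-d/2}\lesssim W^d\epsilon,\qquad\sum_{a\in Q}|\Gc_{aa}|\lesssim W^d\epsilon.
\]
Hence a cycle through $j\ge1$ vertices contributes $O((W^d\epsilon)^j)$; for $j\ge2$ use $\tr\mathsf G^j\le\|\mathsf G\|_{\HS}^j$. A path through no vertex of $\mathbf a$ contributes $|G_{xb}|\lesssim K\sqrt{U_{xb}}$. For the other paths, note that $\cT_{xa}\lesssim K^{O(1)}\cT_{xb}$ for $a\in Q$, so that $\sum_{a\in Q}U_{xa}\lesssim K^{O(1)}W^d\cT_{xb}$. A path through $j\ge1$ vertices therefore contributes at most
\[
\Big(\sum_{a\in Q}F_{xa}\Big)^{1/2}\|\mathsf G\|^{j-1}\Big(\sum_{a\in Q}F_{ab}\Big)^{1/2}\lesssim K^{O(1)}W^{d/2}\sqrt{\cT_{xb}}\,(W^d\epsilon)^{j-1}.
\]
Since $W^{d/2}\le W^d\epsilon$ and there are $n-1$ vertices in total, \eqref{eq:v} follows.

By \eqref{eq:v} and Cauchy--Schwarz, the first two terms on the right of \eqref{eq:step} are
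\[
\lesssim K^{O(1)}\epsilon\,\E\big[\sqrt{U_{xy}}\,|\Phi|+\sqrt{(USU)_{xy}}\,|\nabla\Phi|\big],
\]
which has the required size. The proof of \eqref{eq:v} with $I$ in place of $\Gamma$ also gives $\mathcal D\lesssim NK^{O(1)}\epsilon^{n-1}$. Start from $Y_{xy}$ and iterate \eqref{eq:step} until this last bound is below $W^{-d/2}\sqrt{U_{xy}}$. Since $W\ge L^{\mathfrak c}$, a bounded number of iterations suffices.
\end{proof}

\subsection{Proof of Lemma \ref{lem:drift}}

Set
\[
\mathsf y_{xy}=\eta Y_{xy}/\sqrt{U_{xy}},\qquad\Lambda=\max_{x,y}|\mathsf y_{xy}|,\qquad\chi=\min(1,(2-\zeta)_+).
\]
We first estimate their gradients where $\zeta\le2$. Since $|\nabla G_{xy}|^2=(FSF)_{xy}\lesssim K^4\eta^{-1}\cT_{xy}$, we have $|\nabla\chi|\lesssim K\eta^{-1/2}$ almost everywhere. Next,
\[
\partial_{cb}Y_{xy}=-G_{xc}Y_{by}-Y_{xc}G_{by}-\sum_{a,e}s_{ae}(G_{xa}G_{ec})(G_{be}G_{ay}).
\]
By Cauchy--Schwarz the squared modulus of the last sum is at most $(FSF)_{xc}(FSF)_{by}$. Consequently
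\[
|\nabla Y_{xy}|^2\lesssim K^2\Lambda^2\eta^{-2}(USU)_{xy}+(FSFSFSF)_{xy}\lesssim K^8(1+\Lambda)^2\eta^{-3}U_{xy},
\]
that is, $|\nabla\mathsf y_{xy}|\lesssim K^4\eta^{-1/2}(1+\Lambda)$.

Fix a large integer $q$. Lemma \ref{lem:ibp} with $\Phi=\chi^{2q}\,\overline{\mathsf y_{xy}}\,|\mathsf y_{xy}|^{2q-2}$ yields
\[
\E|\chi\mathsf y_{xy}|^{2q}\lesssim K^{O(1)}W^{-d/2}\,\E\big[|\chi\mathsf y_{xy}|^{2q-2}(1+\chi\Lambda)\big].
\]
Apply H\"older's inequality, with $q$ so large that $N^{2/q}\le K$. In terms of the $L^{2q}(\P)$ norm,
\[
\|\chi\Lambda\|_{2q}^2\le N^{2/q}\max_{x,y}\|\chi\mathsf y_{xy}\|_{2q}^2\lesssim K^{O(1)}W^{-d/2}\big(1+\|\chi\Lambda\|_{2q}\big).
\]
Thus $\|\chi\Lambda\|_{2q}\lesssim W^{-5/4}$ for every large $q$. By Markov's inequality, $\Lambda\le W^{-1}$ w.h.p.\ on $\Omega_t$. In that case $Z\lesssim KW^{-1}\eta^{-1}U$, and so $\Pi Z\Pi\lesssim K^{-2}\eta^{-1}\cT$.

It remains to bound
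\[
\Pi XSX\Pi=\tX S\tX+\Pi X(S-S\Pi^2)X\Pi.
\]
On $\Omega_t$ the first term is $O(K^{-2}\eta^{-1}\cT)$ because $\xi_t\le1$. The second is $O(K^{4-6}\eta^{-1}\cT)$ by \eqref{eq:apriori} and Lemma \ref{lem:det}(ii).\qed

\section{Fourier modes}\label{sec:fourier}

In this section we prove Lemma \ref{lem:fourier}. The law of $H_t$ is invariant under translations and under transposition, and transposing $H_t$ transposes $G$, $\tX$ and $R$. Hence $\E\tX$ and $\E R$ are even convolution kernels, and it is enough to treat the columns of $\tX$.

\subsection{The mean}

The entries of $R$ are always bounded by a fixed power of $L$. So if $D_0$ is large, Lemma \ref{lem:drift} gives $\E R_u\lesssim K^{-2}\eta_u^{-1}\cT_u$ for $u\le t$. Let $r_u$ be the Fourier transform of $\E R_u$. Since this kernel is even and $1-\cos(p\cdot x)\lesssim|p|^2|x|^2$, Lemma \ref{lem:det}(iv) gives
\[
r_u(p)\lesssim K^{-2}\eta_u^{-2},\qquad r_u(p)-r_u(0)\lesssim K^{-2}\eta_u^{-3}\omega(p).
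\]
Take expectations in \eqref{eq:sde}. We get $\partial_u\mu_u=2\widehat S(1-u\widehat S)^{-1}\mu_u+r_u$. Thus $\sigma_u=(1-u\widehat S)^2\mu_u$ satisfies
\[
\partial_u\sigma_u=(1-u\widehat S)^2r_u,\qquad\sigma_0=0.
\]
By Lemma \ref{lem:det}(i), $(1-u\widehat S)^2-\eta_u^2\lesssim\omega(\eta_u+\omega)$. It follows that
\[
\partial_u\big(\sigma_u(p)-\sigma_u(0)\big)\lesssim K^{-2}\Big(\frac\omega{\eta_u}+\frac{\omega^2}{\eta_u^2}\Big),\qquad
\sigma_t(p)-\sigma_t(0)\lesssim K^{-2}\Big(\nu\omega+\frac{\omega^2}\eta\Big).
\]
The zero mode is given directly by Ward's identity at time $t$:
\[
\sigma_t(0)=\eta^2\sum_x\E X_{x0}=\eta\,\frac{\E\im\Gc_{00}}{\im m}\lesssim K^{-2}\eta.
\]
Altogether $\sigma_t(p)\lesssim\nu K^{-2}(\eta+\omega)^2/\eta$. Dividing by $(1-t\widehat S)^2$ proves the bound on $\mu_t$.

\subsection{The fluctuation}

Fix $p$ and $y$. Let $A$ be the diagonal matrix with entries $e^{\ii p\cdot x}$, and put
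\[
\phi(H_t)=\sum_xe^{\ii p\cdot x}F_{xy}=(G^*AG)_{yy}.
\]
Give the Hermitian matrices that vanish where $s_{ab}=0$ the Euclidean norm $\|\Delta\|_*^2=\sum_{s_{ab}>0}|\Delta_{ab}|^2/s_{ab}$. For this norm $H_t$ is $\sqrt t$ times a standard Gaussian vector.

We claim that $\phi$ is Lipschitz on the set $\{\zeta_t\le1\}$, with constant $O(W^{-1}\eta^{-1})$. Take two matrices in this set, with difference $\Delta$ and resolvents $G,G'$. Then $G-G'=-G\Delta G'=-G'\Delta G$, so the two values of $\phi$ differ by
\[
-(G^*AG\,\Delta\,G')_{yy}-\overline{(G'^*A^*G'\,\Delta\,G)_{yy}}.
\]
The two terms have the same form, and we treat the first. Let $B_y$ be the diagonal matrix with entries $(B_{ay})_a$. By \eqref{eq:apriori}, $\sum_bs_{ab}|G'_{by}|^2\lesssim K^2B_{ay}$. Cauchy--Schwarz therefore gives
\[
|(G^*AG\Delta G')_{yy}|^2\lesssim K^2\|\Delta\|_*^2\sum_a|(G^*AG)_{ya}|^2B_{ay}\le K^2\|\Delta\|_*^2\Big(\sum_xF_{xy}\Big)\|GB_y^{1/2}\|^2.
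\]
Ward's identity gives $\sum_xF_{xy}\lesssim\eta^{-1}$. By \eqref{eq:op} and the triangle bound of Lemma \ref{lem:det}(v), $\|GB_y^{1/2}\|^2\lesssim K\sqrt\nu\,W^{-d/2}\eta^{-1}$. This proves the claim.

Extend the real and imaginary parts of $\phi$ from $\{\zeta_t\le1\}$ to the whole space, preserving the Lipschitz constant and the trivial bound $O(L^4)$. Call the extension $\widetilde\phi$. A real $1$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $a$ with probability at most $2e^{-a^2/2}$ \cite[Theorem 5.6]{BLM}. Hence $\widetilde\phi-\E\widetilde\phi\lesssim\nu W^{-1}\eta^{-1}$ w.h.p. Also $\E\widetilde\phi-\E\phi\lesssim L^{4-D_0}$. So w.h.p.\ on $\Omega_t$, for all $p$ and $y$,
\[
\sum_xe^{\ii p\cdot x}(X-\E X)_{xy}\lesssim\nu W^{-1}\eta^{-1}.
\]
Passing from $X$ to $\tX$ multiplies the left side by $\widehat\Pi(p)$ and averages it over $y$, which preserves the bound. Finally $\sum_xe^{\ii p\cdot x}\E\tX_{xy}=e^{\ii p\cdot y}\mu_t(p)$. This completes the proof of Lemma \ref{lem:fourier}.\qed

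\section{Resolvent entries and the martingale}\label{sec:rest}

\subsection{Proof of Lemma \ref{lem:entry}}

Write $H=H_t$ and work on $\Omega_t$. We have
\[
SXS=S\Pi\tX\Pi S+(S-S\Pi^2)XS+S\Pi^2X(S-S\Pi^2)\lesssim K^{-1}\cT,
\]
and therefore $SFS\lesssim\cT$.

Let $G^{(x)}$ be the resolvent of $H$ with row and column $x$ removed. For $a,b,y\ne x$, the Schur complement formula gives
\begin{gather*}
G^{(x)}_{ab}=G_{ab}-\frac{G_{ax}G_{xb}}{G_{xx}},\qquad G_{xy}=-G_{xx}\sum_{a\ne x}H_{xa}G^{(x)}_{ay},\\
\frac1{G_{xx}}=H_{xx}-z_t-\sum_{a,b\ne x}H_{xa}G^{(x)}_{ab}H_{bx}.
\end{gather*}
Given $G^{(x)}$, the sum in the formula for $G_{xy}$ is Gaussian. So w.h.p., using \eqref{eq:apriori},
\[
F_{xy}\lesssim\nu^2\sum_{a\ne x}s_{xa}|G^{(x)}_{ay}|^2\lesssim\nu^2(SF)_{xy}+\nu^2K^2W^{-d}F_{xy}.
\]
The last term can be absorbed, leaving $F_{xy}\lesssim\nu^2(SF)_{xy}$. In the same way $F_{ay}\lesssim\nu^2(FS)_{ay}$ for $a\ne y$. Together these give, for $x\ne y$,
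\[
F_{xy}\lesssim\nu^2s_{xy}+\nu^4(SFS)_{xy}\lesssim\nu^4\cT_{xy}.
\]

For the diagonal we use the Hanson--Wright inequality \cite{RV} in the following form. If $g$ is a standard complex Gaussian vector and $A$ a deterministic matrix, then $|g^*Ag-\tr A|\le a\|A\|_{\HS}$ with probability at least $1-Ce^{-ca}$. Take $a=\nu^2$. Since $G^{(x)}_{ab}=G_{ab}+O(K^2W^{-d})$ and $(SFS)_{xx}\lesssim W^{-d}$, we find w.h.p.
\[
1/G_{xx}=-z_t-t(m+w_x)+O(\nu^2W^{-d/2})=\bar m-tw_x+O(\nu^2W^{-d/2}).
\]
On the other hand $1/G_{xx}=\bar m-\bar m^2\Gc_{xx}+O(K^2W^{-d})$. Hence $\Gc_{xx}-tm^2\sum_bs_{xb}\Gc_{bb}\lesssim\nu^2W^{-d/2}$ for all $x$. As $\Gamma$ is bounded on $\ell^\infty$, we conclude that $\Gc_{xx}\lesssim\nu^2W^{-d/2}$.\qed

\subsection{Proof of Lemma \ref{lem:mart}}

Let $V=\Pi_y^{1/2}G^*\Pi_x^{1/2}$ and $J=(G\Pi_y^{1/2})V(\Pi_x^{1/2}G)$. Then
\[
\frac{\dd}{\dd t}\langle M_{xy}\rangle\le4\sum_{a,b}s_{ab}|J_{ab}|^2,\qquad\|V\|_{\HS}^2=(\Pi F\Pi)_{xy}\lesssim K^{O(1)}\cT_{xy}.
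\]
By \eqref{eq:op}, both $\|G\Pi_y^{1/2}\|^2$ and $\|\Pi_x^{1/2}G\|^2$ are $O(K^{O(1)}W^{-d/2}\eta^{-1})$.

Suppose first that $|a-x|\ge|x-y|/2$. By Cauchy--Schwarz, $|J_{ab}|^2$ is at most $(\Pi F)_{xb}$ times the squared norm of row $a$ of $G\Pi_y^{1/2}V$. Moreover $\sum_bs_{ab}(\Pi F)_{xb}\lesssim K^2\cT_{xa}\lesssim K^2\cT_{xy}$. These $a$ therefore contribute $O(K^2\cT_{xy}\|G\Pi_y^{1/2}V\|_{\HS}^2)$.

Every other $a$ satisfies $|a-y|\ge|x-y|/2$. Now $|J_{ab}|^2$ is at most $(F\Pi)_{ay}\lesssim K^{O(1)}\cT_{xy}$ times the squared norm of column $b$ of $V\Pi_x^{1/2}G$. Since $\sum_as_{ab}=1$, these $a$ contribute $O(K^{O(1)}\cT_{xy}\|V\Pi_x^{1/2}G\|_{\HS}^2)$.

The total is $O(K^{O(1)}W^{-d/2}\eta^{-1}(\cT_{xy})^2)$, which proves the lemma.\qed

\section{Proof of the main results}\label{sec:main}

Given $z\in\mathbf D$, take $t=t_1=|\msc(z)|^2$ and $m=\msc(z)/|\msc(z)|$. Then $z_t=\sqrt t\,z$, so $G(z)$ has the law of $\sqrt t\,(H_t-z_t)^{-1}$. Also $\im\msc\asymp1$ and
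\begin{equation}\label{eq:scale}
\im z=\frac{1-t}t\,\im\msc\asymp1-t.
\end{equation}
Thus Theorem \ref{thm:flow} applies, with $c_0$ depending only on $\kappa$.

\begin{proof}[Proof of Theorem \ref{thm:local}]
For fixed $z$ the bound follows from Theorem \ref{thm:flow} and Lemma \ref{lem:entry}. It extends to all of $\mathbf D$ by a union bound over a net of polynomial size, since $\|\partial_zG(z)\|\le L^4$ and $B\gtrsim L^{-d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deloc}]
Work on the event of Theorem \ref{thm:local}, and let $\eta_0=W^2/L^2$. For a bulk eigenvalue,
\[
|u_\alpha(x)|^2\le\eta_0\im G_{xx}(\lambda_\alpha+\ii\eta_0)\lesssim\eta_0,
\]
which is the second claim.

For the first, let $\rho=C_1r$, where $C_1\ge1$ and $K_0\exp(-C_1^\gamma)\le1/2$. We may assume $\rho\le L/10$, since otherwise the claim is trivial. Let $P_a$ be the projection onto the ball of radius $2\rho$ about $a$. If $\alpha\in\mathcal B_r$, at least half the mass of $u_\alpha$ lies in some ball of radius $\rho$, and so $\sum_a\|P_au_\alpha\|^4\gtrsim\rho^d$.

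For $|E|\le2-\kappa$ and $G=G(E+\ii\eta_0)$, the spectral theorem and the local law give
\[
\frac1{4\eta_0^2}\sum_{|\lambda_\alpha-E|\le\eta_0}\|P_au_\alpha\|^4\le\tr(P_a\im G\,P_a\im G)=\|P_a\im G\,P_a\|_{\HS}^2\lesssim\nu^4\frac{\rho^{d+2}}{W^2}.
\]
Sum over $a$, and over $O(\eta_0^{-1})$ values of $E$ whose windows cover the bulk. This gives $|\mathcal B_r|\rho^d\lesssim N\nu^4\eta_0\rho^{d+2}/W^2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
We have $\E T=t^2S\Theta+t^2S\,\E X$. Since $\E X$ is a convolution, Theorem \ref{thm:flow} and \eqref{eq:apriori} give
\[
S\,\E X=S\,\E\tX+(S-S\Pi^2)\E X\lesssim K^{-1}\cT.
\]
This is the first formula. For the second,
\[
\sum_xe^{\ii p\cdot x}\E|G_{x0}(z)|^2=\frac t{1-t\widehat S(p)}+\frac{t\mu_t(p)}{\widehat\Pi(p)^2},
\]
and $\widehat\Pi(p)\ge1/2$ for $|p|\le1/W$. Now use Lemma \ref{lem:fourier} and \eqref{eq:scale}, and take $c=\theta$.
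\end{proof}

\appendix
\section{Proofs of the deterministic estimates}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:det}]
(i) The function $\psi=\widehat\varphi$ is real, even and Schwartz. Because $\varphi$ is a probability density, $1-\psi(q)\asymp\min(1,|q|^2)$ and $\inf\psi>-1$. Extend $\widehat S$ to all real $p$ as $\sum_xs_{x0}\cos(p\cdot[x])$. By Poisson summation and $L^{\mathfrak c}\le W\le L^{1-\mathfrak c}$, the function $\widehat S(p)-\psi(Wp)$ and each of its derivatives are $O(L^{-D})$ on $[-\pi,\pi]^d$. Also $\widehat S(0)=1$ and $\nabla\widehat S(0)=0$. This proves (i), and shows that on this cube
\begin{equation}\label{eq:symbol}
\widehat S\ge-1+c,\qquad|\nabla\widehat S|\lesssim W\sqrt\omega,\qquad\partial^\alpha\widehat S\lesssim W^{|\alpha|}(1+W|p|)^{-D}.
\end{equation}

For (ii) and (iii) we use the following observation. Let $1\le\rho\lesssim L$, and let $h$ be smooth and $2\pi$-periodic, with $\partial^\alpha h\lesssim\rho^{|\alpha|}(1+\rho|p|)^{-D}$ on the cube for all $\alpha$ and $D$. Integration by parts bounds its Fourier coefficients by $C\rho^{-d}(1+|x|/\rho)^{-D}$. Their $L$-periodization is the kernel on $\ZL$ with symbol $h$, which is therefore $\rho$-local. Moreover $N^{-1}\sum_{p\in\mathbb T}|h(p)|\lesssim\rho^{-d}$.

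(ii) The claim for $S$ is clear. The claim for $S-S\Pi^2$ follows from the mean value theorem, since $\Pi^2$ is a probability kernel of range $2W/K^6$, and $s_{x0}=O(L^{-D})$ near the boundary of $[-L/2,L/2]^d$. For $\Gamma-I$, note that
\[
|1-tm^2\widehat S|=|\bar m-tm\widehat S|\ge(1+t\widehat S)\im m\gtrsim1,
\]
and apply the observation to $tm^2\widehat S/(1-tm^2\widehat S)$ with $\rho=W$.

(iii) By (i) and \eqref{eq:symbol},
\[
\partial^\alpha\frac{\widehat S}{1-t\widehat S}\lesssim W^{|\alpha|}(\eta+\omega)^{-1-|\alpha|/2}(1+W|p|)^{-D}.
\]
Take a smooth dyadic partition of unity $(\chi_\rho)$ with $\chi_\rho$ supported where $|p|\asymp1/\rho$, except that the piece with $\rho=W$ also covers all larger momenta and the piece with the largest $\rho$ all smaller ones. On the support of $\chi_\rho$ we have $\eta+\omega\asymp W^2/\rho^2$. So the observation applies to $\widehat g_\rho=(W/\rho)^2\chi_\rho\widehat S/(1-t\widehat S)$. In the sum $\sum_\rho W^{-2}\rho^{2-d}(1+|x|/\rho)^{-D}$ the terms with $\rho\asymp\min(|x|+W,\ell)$ dominate. This gives the pointwise bound.

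(iv) We use two elementary facts:
\[
\sum_{|a|\le r}B(a)\lesssim\frac{(r+W)^2}{W^2},\qquad\cT(a)\lesssim\cT(x)\ \text{ if }|a|\ge|x|/2.
\]
The first gives the weighted sum by dyadic summation. In $\sum_a\cT(a)\cT(x-a)$ one of the two arguments has length at least $|x|/2$, so $\cT\cT\lesssim\eta^{-1}\cT$. In $\sum_a|g(x-a)|\cT(a)$ the terms with $|a|\ge|x|/2$ contribute $O(\cT(x))$. The others contribute at most a constant times
\[
\rho^{-d}(1+|x|/\rho)^{-D}\,\frac{(|x|+W)^2}{W^2}\lesssim B(x)(1+|x|/\rho)^{d-D}\lesssim\cT(x).
\]

(v) For $d>4$, dyadic summation gives $\sum_bB(a-b)B(b)\lesssim W^{-4}(|a|+W)^{4-d}$. For $d\ge6$ we then have $\sum_aW^{-6}(|a|+W)^{6-2d}\lesssim\nu W^{-d}$.
\end{proof}

\end{document}
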